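\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\<{\langle}
\def\>{\rangle}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\G{\Gamma}
\def\o{\omega}
\def\FP{{\rm{FP}}}

\title{A short proof of the Bridson--Howie theorem on products of two limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdirect product of two non-abelian limit groups has finite index if
it meets both factors and is of type $\FP_2(\Q)$. We prove this theorem of
Bridson and Howie directly from the definition of a limit group, by counting
square-summable cocycles.
\end{abstract}

\section{Introduction}

Baumslag and Roseblade \cite{BR} discovered that a finitely presented subgroup
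of a product of two free groups is virtually a product of free groups. Their
theorem was reproved geometrically by Short \cite{short}, and was extended to
subgroups of type $\FP_n$ in products of $n$ free or surface groups by Bridson,
Howie, Miller and Short \cite{BHMS1}. Sela asked whether limit groups behave
in the same way. For two factors the answer is the following theorem of
Bridson and Howie \cite[Theorem 1.1]{BH}. Here \emph{subdirect} means that $S$
projects onto each factor.

\begin{theorem}\label{main}
Let $\G_1$ and $\G_2$ be non-abelian limit groups, and let
$S\subset\G_1\times\G_2$ be a subdirect product such that both intersections
$L_i=S\cap\G_i$ are non-trivial. If $S$ is of type $\FP_2(\Q)$, then its index
in $\G_1\times\G_2$ is finite.
\end{theorem}

\begin{corollary}\label{virtual}
Every subgroup of type $\FP_2(\Q)$ in a product of two limit groups is
virtually a direct product of at most two limit groups.
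\end{corollary}

The proof in \cite{BH} is an induction on height in the tower hierarchy of
limit groups. It uses spectral sequences, Bass--Serre theory, and the theorems
of \cite{bh1,bh2} on subgroups of limit groups and on virtual HNN
decompositions. A second proof is part of the solution of Sela's problem for
$n$ factors \cite[Section 4]{BHMS2}. It too rests on the hierarchy and on
\cite{bh1,bh2}.

The proof given here needs nothing about limit groups beyond their definition;
we do not even need to know that they are finitely presented. There is no
induction and no passage to subgroups of finite index. The outside facts that
we use are the polar decomposition of a bounded operator, the uniqueness of
projective resolutions up to homotopy, and the Nielsen--Schreier theorem.

The argument runs as follows. Approximation by free groups gives a non-zero
space $W$ of square-summable $2$-cocycles for $G=\G_1\times\G_2$. Its von
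Neumann dimension over $S$ is $[G:S]$ times its dimension over $G$. On the
other hand, the $\FP_2$ condition and the divergence of the harmonic series
show that an element of $W$ is determined by its values on finitely many
$S$-orbits of cells. So the dimension over $S$ is finite.

This strategy has its roots in the theory of $L^2$-Betti numbers. Gaboriau
\cite{gab} proved that $b_1^{(2)}(G)=0$ if $G$ has an infinite normal subgroup
of infinite index with finite $b_1^{(2)}$. After extensions by Sauer and Thom
\cite{ST} and by Peterson and Thom \cite{PT}, S\'anchez-Peralta \cite{SP}
obtained the following statement for countable $G$. If $N\subset S\subset G$
with $N$ normal in $G$ and $[G:S]=\infty$, and if $b_i^{(2)}(N)=0$ for $i<k$ and
$b_k^{(2)}(S)<\infty$, then $b_k^{(2)}(G)=0$. This is the closest earlier result
to our argument. Taking $N=L_1\times L_2$, one can deduce Theorem \ref{main}
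from it, using the K\"unneth formula and the positivity of $b_1^{(2)}(\G_i)$
\cite{pichot,BK}. We have not seen that deduction recorded. It would move the
difficulty into \cite{SP}, where the proof goes through the homological algebra
of measured groupoids. We use none of these results: the main point of this
note is that an argument in a single plane can take their place.

Our method is tied to coefficients of characteristic zero, whereas that of
\cite{BH} adapts to other rings. Sections \ref{s:limit} to \ref{s:main} prove
Theorem \ref{main}, and Section \ref{s:abelian} derives the corollary. In
Section \ref{s:n} we show that changing one step gives the theorem for $n$
factors.

\section{Limit groups and square-summable functions}\label{s:limit}

\subsection{Limit groups}

By a \emph{limit group} we mean a finitely generated group in which each finite
subset is mapped injectively by some homomorphism to a free group. Such a group
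is torsion-free, and its finitely generated subgroups are limit groups.

\subsection{Von Neumann dimension}

The material in this subsection is standard \cite[Chapter 1]{luck}, and is
included so that nothing need be quoted. Let a countable group $G$ act freely
on a set $\Omega$. Write $\ell^2(\Omega)$ for the Hilbert space of
square-summable real functions on $\Omega$, and $\delta_\o$ for the indicator
function of $\o\in\Omega$. If $V\subset\ell^2(\Omega)$ is a closed $G$-invariant
subspace, with orthogonal projection $P_V$, then $\|P_V\delta_\o\|$ depends only
on the orbit of $\o$. Define
$$\dim_GV=\sum_{\o\in G\backslash\Omega}\|P_V\delta_\o\|^2 .$$
This is positive unless $V=0$, it is additive on orthogonal sums, and it is at
most $\dim_G\ell^2(\Omega)=|G\backslash\Omega|$. If $S\subset G$ is a subgroup,
then each $G$-orbit consists of $[G:S]$ orbits of $S$, so for $V\ne0$ we have
\begin{equation}\label{index}
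\dim_SV=[G:S]\,\dim_GV,
\end{equation}
whether or not the index is finite.

\begin{lemma}\label{rank}
If $\Omega'$ is another free $G$-set and $T:V\to\ell^2(\Omega')$ is a bounded
equivariant linear map, then $\dim_GV=\dim_G\ker T+\dim_G\overline{TV}$.
\end{lemma}

\begin{proof}
Extend $T$ by zero on $V^\perp$, and let $U$ be the partial isometry in its
polar decomposition. Then $U$ is equivariant, and $U^*U$ and $UU^*$ are the
projections onto $V\ominus\ker T$ and $\overline{TV}$. The dimensions of these
two spaces are therefore
$$\sum_{\o\in G\backslash\Omega}\|U\delta_\o\|^2
\qquad\text{and}\qquad
\sum_{\o'\in G\backslash\Omega'}\|U^*\delta_{\o'}\|^2 .$$
Each is the sum of $\<U\delta_\o,\delta_{\o'}\>^2$ over the $G$-orbits of pairs
$(\o,\o')$.
\end{proof}

\subsection{A function of finite energy}

The next proposition is the form in which we use approximation by free groups.
It is a concrete case of Pichot's semicontinuity theorem \cite{pichot}. The
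device of making a cocycle vanish on a chosen element appears in \cite{PT}.

\begin{prop}\label{energy}
Let $\G$ be a non-abelian limit group with finite generating set $A$, and let
$a\in A$. There is a non-constant function $u:\G\to\R$ such that
$$u(ga)=u(g)\ \text{ for all }g\in\G,\qquad
\sum_{(g,x)\in\G\times A}\big(u(gx)-u(g)\big)^2\le1 .$$
\end{prop}

\begin{proof}
First fix an epimorphism $\phi:\G\to F$, where $F$ is free with basis $B$ and
$2\le|B|<\infty$. For $v:F\to\R$ and $y\in F$, put $\nabla_yv(g)=v(gy)-v(g)$.
Let $D$ be the space of functions $v$, modulo constants, such that
$\nabla_bv\in\ell^2(F)$ for all $b\in B$. Since the Cayley graph of $(F,B)$ is a
tree, the map $v\mapsto(\nabla_bv)_{b\in B}$ identifies $D$ with
$\ell^2(F\times B)$. Spelling $y$ in the basis $B$ shows that each
$\nabla_y:D\to\ell^2(F)$ is bounded, and it commutes with left translations. By
Lemma \ref{rank}, the kernel $D_0$ of $\nabla_{\phi(a)}$ has dimension at least
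$|B|-1\ge1$.

Define $T:D_0\to\ell^2(F\times A)$ by $Tv(g,x)=\nabla_{\phi(x)}v(g)$. This map
is injective because $\phi(A)$ generates $F$, so $V=\overline{TD_0}$ has
dimension at least $1$. Hence some $x\in A$ satisfies
$\|P_V\delta_{(1,x)}\|\ge|A|^{-1/2}>1/|A|$. The norm on the left is the supremum
of $w(1,x)$ over the unit vectors $w\in TD_0$. So there is a function
$v:F\to\R$ with
\begin{equation}\label{v}
\nabla_{\phi(a)}v=0,\qquad\|Tv\|=1,\qquad v(1)=0,\qquad
\max_{x\in A}v(\phi(x))\ge1/|A| .
\end{equation}

Now for each $k\ge2$ choose an epimorphism $\phi_k$ from $\G$ to a free group
that is injective on the ball of radius $k$. Its image is non-abelian, since
two elements of $A$ fail to commute. Take $v_k$ as in (\ref{v}), and put
$u_k=v_k\circ\phi_k$. Then $|u_k(g)|$ is at most the word length of $g$, so a
subsequence of the $u_k$ converges pointwise to a function $u$. We have
$u(ga)=u(g)$, and $u$ is non-constant because $u(1)=0$ and
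$\max_Au\ge1/|A|$. Any finite subset of $\G\times A$ is mapped injectively by
$\phi_k\times{\rm id}$ for large $k$. So the sum of $(u(gx)-u(g))^2$ over that
subset is at most $1$.
\end{proof}

\section{Two lemmas on cochains}

A cochain on a CW complex will be a real function on the oriented cells,
extended linearly to rational chains. Its coboundary is $dh=h\circ\partial$.
When a group acts freely on the cells, we orient them equivariantly.

\subsection{The finiteness condition}

\begin{lemma}\label{finite}
Let $S$ be a group of type $\FP_n(\Q)$, where $n\ge1$, acting freely on the
cells of a contractible CW complex $X$. Then there is a finite union $K$ of
$S$-orbits of $n$-cells with the following property. Every square-summable
$n$-cocycle $f$ that vanishes on $K$ has the form $dh$, where $h$ is
square-summable on each $S$-orbit of $(n-1)$-cells.
\end{lemma}

\begin{proof}
The chain complex $C=C_*(X;\Q)$ is a free $\Q S$-resolution of $\Q$. By
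hypothesis there is a projective resolution $P$ with $P_n$ finitely generated.
By uniqueness of resolutions \cite[I.7]{brown}, there are chain maps
$\alpha:C\to P$ and $\beta:P\to C$ and a homotopy $H$, all $\Q S$-linear, with
$${\rm id}_C=\beta\alpha+\partial H+H\partial .$$
The finitely generated module $\beta(P_n)$ is supported on a finite union $K$
of orbits. If the cocycle $f$ vanishes on $K$, then $f\beta=0$ and
$f\partial=0$, so $f=dh$ with $h=fH$. For an $(n-1)$-cell $e$, write $He$ as a
finite sum $\sum_j\lambda_j\tau_j$ of multiples of $n$-cells. Then
$h(se)=\sum_j\lambda_jf(s\tau_j)$, which is a square-summable function of
$s\in S$.
\end{proof}

\subsection{The plane}

The following is the classical cutset argument for the recurrence of the square
lattice (cf.~\cite{NW}).

\begin{lemma}\label{plane}
Let $h$ be a square-summable $1$-cochain on the plane tiled by unit squares,
and let $\sigma$ be a square. If $dh$ vanishes on all the other squares, then
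$dh(\sigma)=0$.
\end{lemma}

\begin{proof}
Let $\gamma_k$ be the boundary of the $(2k+1)\times(2k+1)$ block centred at
$\sigma$. Then $h(\gamma_k)=dh(\sigma)$. The loops $\gamma_k$ are disjoint and
have length $8k+4$, so the Cauchy--Schwarz inequality gives
$$\sum_{k\ge0}\frac{dh(\sigma)^2}{8k+4}\le
\sum_{k\ge0}\sum_{e\in\gamma_k}h(e)^2<\infty .$$
This forces $dh(\sigma)=0$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

Put $G=\G_1\times\G_2$. Since $L_i$ is normalised by $S$, and $S$ projects onto
$\G_i$, the subgroup $N=L_1\times L_2$ of $S$ is normal in $G$.

\subsection{A space of cocycles}\label{ss:W}

Choose $1\ne a_i\in L_i$, and a finite generating set $A_i$ of $\G_i$ that
contains $a_i$ but no other element of $\<a_i\>$. The Cayley graph of
$(\G_i,A_i)$ has an edge labelled $x$ from $g$ to $gx$ for each
$(g,x)\in\G_i\times A_i$. By attaching countably many free orbits of cells, make
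it the $1$-skeleton of a contractible complex $X_i$. Then $G$ acts freely on the
contractible complex $X=X_1\times X_2$.

Call a $2$-cell of $X$ \emph{active} if it is a square $e_1\times e_2$, where
for each $i$ the edge $e_i$ is not labelled $a_i$. Let $\Omega$ be the set of
active cells, and let $W\subset\ell^2(\Omega)$ be the space of square-summable
$2$-cocycles on $X$ that vanish outside $\Omega$. It is $G$-invariant. It is also
closed, since each cocycle condition involves only finitely many cells.

Let $u_i$ be the function given by Proposition \ref{energy} for
$(\G_i,A_i,a_i)$. Then $du_i$ is a non-zero square-summable $1$-cocycle on $X_i$
that vanishes on the edges labelled $a_i$. The cross product $du_1\times du_2$
is a cocycle that takes the value $du_1(e_1)\,du_2(e_2)$ on $e_1\times e_2$ and
vanishes on all other $2$-cells. It is a non-zero element of $W$, so
$\dim_GW>0$.

\subsection{Finitely many orbits determine a cocycle}\label{ss:inj}

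Let $K$ be given by Lemma \ref{finite} for the action of $S$ on $X$, with $n=2$.

\smallskip
\noindent{\em Claim: the restriction map $W\to\ell^2(K)$ is injective.}

\smallskip
Suppose that $f\in W$ vanishes on $K$, and write $f=dh$ as in Lemma
\ref{finite}. Let $\sigma=e_1\times e_2$ be an active square, where $e_i$ runs
from $g_i$ to $g_ix_i$. Extend $e_i$ in both directions by edges labelled $a_i$,
obtaining a path $\ell_i$ with vertices
$$\dots,\ g_ia_i^{-2},\ g_ia_i^{-1},\ g_i,\ g_ix_i,\ g_ix_ia_i,\
g_ix_ia_i^2,\ \dots$$
These vertices are distinct, because $a_i$ has infinite order and
$x_i\notin\<a_i\>$. Thus $\Pi=\ell_1\times\ell_2$ is a plane in $X$, tiled by
squares, and $\sigma$ is its only active square.

The vertices of $\ell_i$ lie in $g_iL_i\cup g_ix_iL_i$, so those of $\Pi$ lie in
at most four cosets $gN$. By normality, $gN=Ng\subset Sg$. Hence $\Pi$ meets
only finitely many $S$-orbits of vertices. The $1$-skeleton of $X$ is locally
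finite, so the same holds for edges, and therefore $h$ is square-summable on
$\Pi$. Since $dh=f$ vanishes on the squares of $\Pi$ other than $\sigma$, Lemma
\ref{plane} gives $f(\sigma)=0$. As $\sigma$ was arbitrary, $f=0$.

\subsection{The count}\label{ss:count}

The restriction map is bounded, $S$-equivariant and injective. By (\ref{index})
and Lemma \ref{rank},
$$[G:S]\,\dim_GW=\dim_SW\le|S\backslash K|<\infty .$$
Since $\dim_GW>0$, the index $[G:S]$ is finite. This proves Theorem \ref{main}.
\hfill$\square$

\section{The corollary and abelian factors}\label{s:abelian}

Corollary \ref{virtual} follows by the elementary reductions of \cite{BH}, which
we reproduce for completeness.

\begin{proof}[Proof of Corollary \ref{virtual}]
Let $S\subset\G_1\times\G_2$ be of type $\FP_2(\Q)$. Then $S$ is finitely
generated, so its projections are limit groups and we may take it to be
subdirect. If one of the $L_i=S\cap\G_i$ is trivial, then $S$ is isomorphic to
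the other factor. Suppose that neither is trivial. If both factors are
non-abelian, Theorem \ref{main} shows that each $L_i$ has finite index in
$\G_i$, and $L_1\times L_2$ is the required subgroup.

Otherwise one factor, say $\G_2$, is free abelian of finite rank. Choose
$M\subset\G_2$ so that $L_2\oplus M$ has finite index in $\G_2$, and put
$S_1=S\cap(\G_1\times M)$. Then
$S_1\times L_2=S\cap(\G_1\times(L_2\oplus M))$ has finite index in $S$. In
particular $S_1$ is finitely generated. It embeds in $\G_1$ because
$L_2\cap M$ is trivial, so it is a limit group.
\end{proof}

\section{More than two factors}\label{s:n}

The paper \cite{BH} closes with conjectures about $n$ factors. The first of
these became Theorem A of \cite{BHMS2}, where it is reduced by elementary means
(Proposition 3.1, parts (1)--(4)) to the statement below. Our method proves this
statement too. It does not give the finer conclusion of
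\cite[Theorem C]{BHMS2}, that infinite index is detected by the rational
homology of a finite-index subgroup of $S$.

\begin{theorem}[Bridson, Howie, Miller and Short]
Let $S$ be a subdirect product of non-abelian limit groups $\G_1,\dots,\G_n$,
with each $L_i=S\cap\G_i$ non-trivial. If $S$ is of type $\FP_n(\Q)$, then it has
finite index in $\G_1\times\dots\times\G_n$.
\end{theorem}

\begin{proof}
Define $N$, $X$, the active $n$-cells, $W$ and $K$ as before, with $n$ factors.
Subsections \ref{ss:W} and \ref{ss:count} apply unchanged, so only the claim of
\ref{ss:inj} needs a new proof. Let $f\in W$ vanish on $K$, write $f=dh$ as in
Lemma \ref{finite}, and let $\sigma=e_1\times\dots\times e_n$ be active.

In place of the line $\ell_i$ we use a graph $Y_i$. It consists of the edges in
$L_ie_i$, their endpoints, and all edges labelled $a_i$ at those endpoints. Its
vertex set is a union of one or two cosets of $L_i$, and exactly one edge
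labelled $a_i$ leaves each vertex. So $L_i$ has one more orbit of edges in $Y_i$
than of vertices. By Lemma \ref{rank}, applied to the boundary map, the space
$Z_i$ of square-summable $1$-cycles on $Y_i$ has $\dim_{L_i}Z_i\ge1$. A cycle
supported on the edges labelled $a_i$ is constant along each of the infinite
lines that they form, so it is zero if it is square-summable. Hence the
restriction $Z_i\to\ell^2(L_ie_i)$ is injective. Its target has dimension $1$, so
by Lemma \ref{rank} its image is dense.

The complex $Y=Y_1\times\dots\times Y_n$ has finitely many $N$-orbits of cells,
so $h$ is square-summable on $Y$. For $z_i\in Z_i$, the product
$z=z_1\times\dots\times z_n$ is a square-summable $n$-cycle on $Y$, and
$$\<f,z\>=\<h,\partial z\>=0 .$$
The active cells of $Y$ form the set $N\sigma=L_1e_1\times\dots\times L_ne_n$.
By density in each factor, the restrictions of the cycles $z$ span a dense
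subspace of $\ell^2(N\sigma)$. Thus $f$ vanishes on $N\sigma$, and in particular
on $\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} G. Baumslag and J. E. Roseblade, \emph{Subgroups of direct products
of free groups}, J. London Math. Soc. (2) {\bf 30} (1984), 44--52.

\bibitem{bh1} M. R. Bridson and J. Howie, \emph{Normalisers in limit groups},
Math. Ann. {\bf 337} (2007), 385--394.

\bibitem{bh2} M. R. Bridson and J. Howie, \emph{Subgroups of direct products of
elementarily free groups}, Geom. Funct. Anal. {\bf 17} (2007), 385--403.

\bibitem{BH} M. R. Bridson and J. Howie, \emph{Subgroups of direct products of
two limit groups}, Math. Res. Lett. {\bf 14} (2007), 547--558;
arXiv:math/0510353.

\bibitem{BHMS1} M. R. Bridson, J. Howie, C. F. Miller III and H. Short,
\emph{The subgroups of direct products of surface groups}, Geom. Dedicata
{\bf 92} (2002), 95--103.

\bibitem{BHMS2} M. R. Bridson, J. Howie, C. F. Miller III and H. Short,
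\emph{Subgroups of direct products of limit groups}, Ann. of Math. (2)
{\bf 170} (2009), 1447--1467; arXiv:0704.3935.

\bibitem{BK} M. R. Bridson and D. H. Kochloukova, \emph{Volume gradients and
homology in towers of residually-free groups}, Math. Ann. {\bf 367} (2017),
1007--1045; arXiv:1309.1877.

\bibitem{brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{gab} D. Gaboriau, \emph{Invariants $\ell^2$ de relations
d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci.
{\bf 95} (2002), 93--150.

\bibitem{luck} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to
Geometry and $K$-Theory}, Springer, 2002.

\bibitem{NW} C. St. J. A. Nash-Williams, \emph{Random walk and electric currents
in networks}, Proc. Cambridge Philos. Soc. {\bf 55} (1959), 181--194.

\bibitem{PT} J. Peterson and A. Thom, \emph{Group cocycles and the ring of
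affiliated operators}, Invent. Math. {\bf 185} (2011), 561--592.

\bibitem{pichot} M. Pichot, \emph{Semi-continuity of the first $\ell^2$-Betti
number on the space of finitely generated groups}, Comment. Math. Helv.
{\bf 81} (2006), 643--652.

\bibitem{SP} P. S\'anchez-Peralta, \emph{On vanishing criteria of $L^2$-Betti
numbers of groups}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/860;
arXiv:2307.07031.

\bibitem{ST} R. Sauer and A. Thom, \emph{A spectral sequence to compute
$L^2$-Betti numbers of groups and groupoids}, J. London Math. Soc. (2)
{\bf 81} (2010), 747--773.

\bibitem{short} H. Short, \emph{Finitely presented subgroups of a product of two
free groups}, Q. J. Math. {\bf 52} (2001), 127--131.

\end{thebibliography}

\end{document}
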